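\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem*{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}

\title{Short Proofs for the Traveling Salesman Problem\\ for Lines, Balls and Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the approximation results of Dumitrescu and T\'oth for the
traveling salesman problem with neighborhoods.

\smallskip
(I) For $n$ hyperplanes in $\RR^d$, one linear program in $2d$ variables gives the
ratio $2^{d-1}/\sqrt d$.

\smallskip
(II) For $n$ lines in $\RR^d$, the ratio $O(\log^3 n)$ is achieved in time
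$O(d\cdot\mathrm{poly}(n))$. This is the result with the longest original proof, and our
main concern. We reduce the problem to group Steiner tree by translating an optimal tour
once and rounding its vertices. The discretization loses only a factor $1+\eps$, and it
extends to flats of any fixed dimension.

\smallskip
(III) For $n$ unit balls in a fixed dimension, rounding the centers to a cubic grid gives
a constant ratio, smaller than the original one.

\medskip
\noindent\textbf{\small Keywords}:
Traveling salesman, approximation algorithm, discretization, group Steiner tree,
lines, flats, hyperplanes, unit balls.
\end{abstract}

\section{Introduction} \label{sec:intro}

An instance of the \emph{traveling salesman problem with neighborhoods} (TSPN) consists of
$n$ regions in $\RR^d$. A \emph{tour} is a closed curve that meets all of them, and the task
is to find a tour of least length. The problem goes back to Arkin and Hassin~\cite{AH94}.
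When the regions are points it is the Euclidean TSP (ETSP), which has a polynomial-time
approximation scheme (PTAS) in every fixed dimension~\cite{Ar98,Mi99}. Unbounded regions
add a difficulty: it is not clear in which part of space to look for a short tour.

\paragraph{Related work.}
Dumitrescu and Mitchell~\cite{DM03} treated lines and unit disks in the plane, and asked
about lines and planes in $\RR^3$. Dumitrescu and T\'oth~\cite{DT16} gave approximation
algorithms for hyperplanes, lines and unit balls in $\RR^d$.

For lines, they choose $O(n^3)$ candidate points and prove that a graph on these points has a
tree that meets every line and is at most $83$ times as long as an optimal tour. A known
algorithm for group Steiner tree~\cite{FRT04,GKR00} then gives the ratio $O(\log^3 n)$.
The work lies in constructing the tree. After two trigonometric lemmas, the optimal tour is
cut into blocks of nearly parallel lines, the blocks are joined by a backbone, and a path is
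grown in each block and bounded by an amortized estimate. The case of a single block needs a
further averaging argument over a cycle of such paths. We know of no other proof of
this reduction.

Antoniadis, Kisfaludi-Bak, Laekhanukit and Vaz~\cite{AKLV22} later showed that TSPN for lines
is APX-hard for $d\geq3$, and obtained the ratio $O(\log^2 n)$ in time $n^{O(\log\log n)}$
for fixed $d$. Recent preprints~\cite{BN26,CZ26} improve the ratio for group Steiner tree
itself. They take a graph as input, so a discretization is still needed to apply them to
lines. For hyperplanes in fixed dimension, Antoniadis, Fleszar, Hoeksma and
Schewior~\cite{AFHS20} obtained a PTAS by a considerably longer argument. The analysis for
congruent disks was revisited by Bercea~\cite{Be18}.

\paragraph{Our results.}
We reprove the approximation guarantees of~\cite{DT16}, without assuming any lemma from that
paper; see Table~\ref{table}.

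\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|} \hline
 & Regions & Ratio in~\cite{DT16} & Ratio here \\ \hline\hline
1 & Hyperplanes in $\RR^d$ & $(1+\eps)\,2^{d-1}/\sqrt d$ & $2^{d-1}/\sqrt d$ \\ \hline
2 & Lines in $\RR^d$ & $O(\log^3 n)$ & $O(\log^3 n)$ \\ \hline
3 & $k$-flats in $\RR^d$, $k$ fixed & --- & $O(\log^3 n)$ \\ \hline
4 & Unit disks in $\RR^2$ & $6.75$ & $5.69$ \\ \hline
5 & Unit balls in $\RR^3$ & $100.61$ & $42.5$ \\ \hline
6 & Unit balls in $\RR^d$ & $O(7.73^d)$ & $O(6.2^d)$ \\ \hline
\end{tabular}
\caption{Rows 4--6 use a PTAS for points. In rows 4 and 5, both papers allow an additive
constant in the length of the tour.}
\label{table}
\end{table}

For hyperplanes we keep the method of~\cite{DT16}, which builds on~\cite{Du12}: find a small
box meeting all hyperplanes, and visit its vertices. Our only changes are to drop the search
over orientations of the box and to replace a computation by an average.

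\begin{theorem} \label{thm:planes}
For $d\geq2$, TSPN for $n$ hyperplanes in $\RR^d$ can be approximated with ratio
$2^{d-1}/\sqrt d$ in expected time $O(d^2 4^d (n+d))$, and in deterministic time $O(n)$ when
$d$ is fixed. For $d=3$ the ratio is below $2.31$.
\end{theorem}

Our main contribution is the proof of the next theorem, which is Theorem~2 of~\cite{DT16}.

\begin{theorem} \label{thm:lines}
TSPN for $n$ lines in $\RR^d$ can be approximated with ratio $O(\log^3 n)$ in time
$O(d\cdot\mathrm{poly}(n))$. The implied constants do not depend on $d$.
\end{theorem}

The plan of reducing to group Steiner tree is that of Dumitrescu and T\'oth, and we call the
same graph algorithm as they do. Rounding at a scale of $\eps/n$ times the optimum is
standard~\cite{Ar98}. The new step is to move the optimal tour \emph{as a rigid body} to one
of polynomially many places. It replaces the whole construction of the tree described above.

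For unit balls, one argument replaces the three systems of detours
in~\cite[Theorems 3--5]{DT16}. It combines familiar tools: representative
points~\cite{AH94}, the folklore piercing of unit balls by a grid, averaging over
shifts~\cite{HM85}, and the volume of a neighborhood of the optimal tour~\cite{DM03,DT16}.

\begin{theorem} \label{thm:balls}
Fix $d\geq2$, and suppose that ETSP in $\RR^d$ can be approximated with ratio $\alpha$ in
time $T(n)\geq n$. Then TSPN for $n$ unit balls in $\RR^d$ can be approximated in time
$O(T(n))$ with ratio $O(6.2^d)\,\alpha$. Within the same time bound, one can achieve the
asymptotic ratio $5.68\,\alpha$ for $d=2$ and $42.42\,\alpha$ for $d=3$.
\end{theorem}

A PTAS gives $\alpha=1+\eps$. Christofides' algorithm~\cite{Ch76} has $\alpha=3/2$, which
gives $8.52$ for disks in time $O(n^{3/2}\log^5 n)$, using the matching algorithm
of~\cite{Va98}, and $63.63$ for balls in $\RR^3$ in time $O(n^3)$.

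\paragraph{Preliminaries.}
We write $\opt$ for an optimal tour and $L^*$ for its length. By shortcutting, it suffices to
consider closed polygons with one vertex chosen in each region (vertices may coincide). For a
fixed order of the regions, the length is a norm of the tuple of edge vectors. This tuple
ranges over a closed set for the regions considered here, so the minimum is attained.
An algorithm has \emph{ratio} $c$ if its tour has length at most $cL^*$, and
\emph{asymptotic ratio} $c$ if the length is at most $cL^*+O(1)$.
Geometric computations are counted in the real RAM with square roots and rounding.

\section{TSPN for hyperplanes in $\RR^d$} \label{sec:hyperplanes}

Here we prove Theorem~\ref{thm:planes}. On the axis-parallel box with center $c$ and side
lengths $w_1,\ldots,w_d\geq0$, the values of $\langle a,x\rangle$ fill the interval with
midpoint $\langle a,c\rangle$ and length $\sum_j|a_j|w_j$. Hence the box meets the hyperplane
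$\langle a,x\rangle=b$ exactly when
\begin{equation} \label{eq:box}
|\langle a,c\rangle-b|\leq\frac12\sum_{j=1}^d|a_j|\,w_j ,
\end{equation}
which is a pair of linear inequalities in $c$ and $w$.

\paragraph{Algorithm A1.}
\begin{itemize} \itemsep0pt
\item[] {\sc Step 1:} Minimize $S=\sum_j w_j$ subject to $w\geq0$ and to~\eqref{eq:box} for
each input hyperplane.
\item[] {\sc Step 2:} Take a Hamiltonian cycle in the graph of the $d$-cube (a Gray code),
and its $d$ images under cyclic shifts of the coordinates. Trace each on the box from Step~1,
and output the shortest.
\end{itemize}

\paragraph{Algorithm analysis.}
If a hyperplane missed the output, then all vertices of the box would lie strictly on one side
of it, and it would miss the box. So the output is a tour. Over the $d$ shifts, each of the
$2^d$ edges of the cycle takes each direction once, so the output has length at most
$2^dS/d$.

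The axis-parallel bounding box of $\opt$ is feasible in Step~1. Each coordinate of $\opt$
traverses its range at least twice, so $2S$ is at most the length of $\opt$ in the norm
$\|\cdot\|_1$. By the Cauchy--Schwarz inequality, this is at most $\sqrt d\,L^*$. The output
therefore has length at most $2^{d-1}L^*/\sqrt d$.

A linear program with $k$ variables and $m$ constraints can be solved in expected time
$O(k^22^km)$~\cite{MSW96} (the bound also used in~\cite{DT16}), and in deterministic time
$O(m)$ for fixed $k$~\cite{Me84}. Here $k=2d$ and $m=2n+d$, and Step~2 takes time
$O(d^22^d)$. \qed

\section{TSPN for lines in $\RR^d$} \label{sec:lines}

We now prove Theorem~\ref{thm:lines}. Given a graph with nonnegative edge weights and $g$
sets of vertices, called \emph{groups}, a \emph{group Steiner tree} is a subtree that meets
every group. The only outside result used in the proof is the following.

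\begin{fact}[\cite{FRT04,GKR00}; for derandomization see~\cite{CCGG98,FRT04}]
In a graph with $N$ vertices and $g$ groups, a group Steiner tree of weight
$O(\log^2N\log g)$ times the minimum can be found in polynomial time.
\end{fact}

The idea is as follows. Let $s$ be the sine of the largest angle between the first line and
any other. The line attaining this angle confines the tour to a stretch of length about
$L^*/s$ along the first line, which may be very long. But since no line makes a larger angle,
the tour can slide a distance of about $L^*/(ns)$ along the first line and be repaired cheaply.
The quotient of these two lengths does not depend on $s$.

\paragraph{Construction of the groups.}
Let the lines be $\ell_1,\ldots,\ell_n$, $n\geq2$, and let $0<\eps\leq1$. Denote by $u_i$ a
unit vector along $\ell_i$, and by $\pi_i$ the orthogonal projection onto $\ell_i$.
Renumber $\ell_2,\ldots,\ell_n$ so that $\ell_2$ makes the largest angle
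$\varphi\in[0,\pi/2]$ with $\ell_1$. Let $o$ be a point of $\ell_1$ nearest to $\ell_2$, and
put
\[
s=\sin\varphi,\qquad R=\max_i\dist(o,\ell_i),\qquad
\delta=\frac{\eps R}{2n},\qquad M=\left\lceil\frac{2n^2}{\eps}\right\rceil .
\]
If $R=0$, then $o$ is a tour of length zero, so assume $R>0$. The \emph{stations} are the
points $o+j(\delta/s)u_1$ for integers $j$ with $|j|\leq M$. If $s=0$, the only station is
$o$. The group of the line $\ell_i$ is
\[
V_i=\{\pi_i(x)+j\delta u_i \ :\ x\text{ is a station},\ j\in\ZZ,\ |j|\leq M\}\subset\ell_i .
\]
It has $O(n^4/\eps^2)$ points, each computable in $O(d)$ time once $o$, $s$ and $R$ are
known; these take $O(dn)$ time.

\begin{observation} \label{obs:drift}
For all $y\in\RR^d$, $t\in\RR$ and $i\in\{1,\ldots,n\}$,
\begin{align}
\dist(y+tu_1,\ell_i)&\leq\dist(y,\ell_i)+s|t|, \label{eq:slow}\\
\dist(o+tu_1,\ell_2)&\geq s|t|. \label{eq:fast}
\end{align}
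\end{observation}
\begin{proof}
Let $w_i$ be the component of $u_1$ orthogonal to $u_i$, so that $|w_i|\leq|w_2|=s$. Then
$\dist(y+tu_1,\ell_i)=|y-\pi_i(y)+tw_i|$, which gives~\eqref{eq:slow}. For $y=o$ and $i=2$
this expression is least at $t=0$. So $o-\pi_2(o)$ is orthogonal to $w_2$, which
gives~\eqref{eq:fast}.
\end{proof}

\paragraph{The groups contain a nearly optimal tour.}
The following lemma completes the geometric part of the proof.

\begin{lemma} \label{lem:slide}
There are points $q_i\in V_i$, $i=1,\ldots,n$, that in a suitable order form a closed polygon
of length at most $(1+\eps)L^*$.
\end{lemma}
\begin{proof}
Let $p_i\in\ell_i$ be the vertices of $\opt$. Since $\opt$ is closed, $|p_i-p_1|\leq L^*/2$
for all $i$.

\smallskip\noindent\emph{Scale.}
Write $p_1=o+tu_1$. By~\eqref{eq:fast}, $s|t|\leq|p_1-p_2|\leq L^*/2$. By~\eqref{eq:slow},
$\dist(o,\ell_i)\leq|p_1-p_i|+s|t|\leq L^*$ for all $i$. On the other hand, going from $o$ to
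each line and back is a tour of length at most $2nR$. Thus
\begin{equation} \label{eq:scale}
R\leq L^*\leq2nR\leq2M\delta .
\end{equation}

\smallskip\noindent\emph{Slide.}
Since $s|t|\leq L^*/2\leq M\delta$, there is a station $x=p_1+\tau u_1$ with
$s|\tau|\leq\delta/2$ (this is trivial if $s=0$). Translate $\opt$ by $\tau u_1$.
By~\eqref{eq:slow} and~\eqref{eq:scale}, its new vertices $p_i'=p_i+\tau u_1$ satisfy
\[
|p_i'-\pi_i(p_i')|\leq\delta/2\qquad\text{and}\qquad|p_i'-x|=|p_i-p_1|\leq M\delta .
\]

\smallskip\noindent\emph{Round.}
Projection does not increase distances, so $|\pi_i(p_i')-\pi_i(x)|\leq M\delta$. Hence some
$q_i\in V_i$ is within $\delta/2$ of $\pi_i(p_i')$, and so within $\delta$ of $p_i'$.
Replacing every $p_i'$ by $q_i$ lengthens each of the $n$ edges by at most $2\delta$. The total
increase is at most $2n\delta=\eps R\leq\eps L^*$.
\end{proof}

\paragraph{Algorithm A2.}
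\begin{itemize} \itemsep0pt
\item[] {\sc Step 1:} Construct $V_1,\ldots,V_n$ with $\eps=1$, and the complete graph on
their union, weighted by Euclidean distance.
\item[] {\sc Step 2:} Find an approximate group Steiner tree by the Fact, and output a closed
walk that traverses each of its edges twice.
\end{itemize}

\paragraph{Algorithm analysis.}
The graph has $N=O(n^5)$ vertices and is built in $O(dN^2)$ time. By Lemma~\ref{lem:slide}, it
has a group Steiner tree of weight at most $2L^*$.\footnote{If integer weights are wanted,
delete the edges longer than $4nR$, round the other weights up to multiples of $\delta$, and
treat separately each component that meets all groups. By~\eqref{eq:scale} this tree survives,
and its weight grows by at most $n\delta\leq L^*$. In units of $\delta$, all weights are then
at most $8n^2$.} So the output has length $O(\log^2N\log n)\,L^*=O(\log^3n)\,L^*$. It meets
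every group, hence every line. This proves Theorem~\ref{thm:lines}. \qed

\paragraph{Remarks.}
1. Our graph has $O(n^5)$ vertices, against $O(n^3)$ in~\cite{DT16}. This affects the degree
of the polynomial and the constant in the ratio, neither of which the theorem specifies.

\smallskip
2. It is shown in~\cite[Section~2]{DT16} that the smallest ball meeting all lines may contain
no good tour, even after it is enlarged by a polynomial factor. This is consistent with
Lemma~\ref{lem:slide}, which uses one ball around each station. When $s$ is small, these balls
are very far apart.

\smallskip
3. The preprint~\cite[Corollary~2]{BN26} gives the ratio $O(\log^2g)$ for group Steiner tree in
polynomial time. With either reduction, this would lower the ratio in Theorem~\ref{thm:lines}
to $O(\log^2n)$. We do not rely on it.

\paragraph{Generalization to flats.}
The same three steps apply to flats $F_1,\ldots,F_n$ of dimension at most $k$, for fixed $k$.
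Let $\pi_i$ be the orthogonal projection onto $F_i$, let $v_i(y)=y-\pi_i(y)$, and consider the
affine map $v=(v_1,\ldots,v_n)\colon\RR^d\to\RR^{dn}$. Let $o$ minimize $|v|$ on $F_1$, and put
$R=|v(o)|$ and $\delta=\eps R/(2n^2)$. Again we may assume $R>0$. If $p_i\in F_i$ are the
vertices of $\opt$, then as before $L^*\leq2nR$, and so
\[
R\leq|v(p_1)|\leq nL^*/2\leq n^2R .
\]
The points of the flat $v(F_1)$ with norm at most $n^2R$ form a ball of dimension at most $k$.
Choose stations in $F_1$ whose images come within $\delta$ of every point of this ball. Choose
$V_i\subset F_i$ so that, for each station $x$, it comes within $\delta$ of every point of
$F_i$ at distance at most $nR$ from $\pi_i(x)$. Cubic grids achieve both with
$(n/\eps)^{O(k)}$ points.

Take a station $x$ with $|v(x)-v(p_1)|\leq\delta$, and let $p_i'=p_i+x-p_1$. Since $v_i$ is
affine and $v_i(p_i)=0$, we have $v_i(p_i')=v_i(x)-v_i(p_1)$. Thus $p_i'$ is within $\delta$ of
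$F_i$ and within $nR$ of $x$, hence within $2\delta$ of $V_i$. Rounding costs at most
$4n\delta\leq\eps L^*$. So Lemma~\ref{lem:slide} holds for these groups, and Algorithm~A2 has
ratio $O(\log^3n)$ for every fixed $k$.

\section{TSPN for unit disks and balls} \label{sec:balls}

It remains to prove Theorem~\ref{thm:balls}. Let $a=2/\sqrt d$, so that a cube of side $a$ has
circumradius $1$. Fix an integer $m\geq1$. The lattice $(a/m)\ZZ^d$ is the disjoint union of
$m^d$ translates of $a\ZZ^d$, which we call \emph{grids}. The \emph{cell} of a grid point is
the closed axis-parallel cube of side $a$ centered at it.

\paragraph{Algorithm A3.}
\begin{itemize} \itemsep0pt
\item[] {\sc Step 1:} For each grid, round the center of every ball to a nearest grid point,
and compute an $\alpha$-approximate tour of these points.
\item[] {\sc Step 2:} Output the shortest of the $m^d$ tours.
\end{itemize}

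\paragraph{Algorithm analysis.}
Each ball contains its rounded center, so the output is a tour. Let $\kappa_j$ be the volume of
the unit ball in $\RR^j$, and put $\rho=2+1/m$.

\begin{lemma} \label{lem:grid}
The output has length at most
$2\alpha\,(\rho\sqrt d/2)^{d-1}\,(\kappa_{d-1}L^*+\kappa_d\,\rho)$.
\end{lemma}
\begin{proof}
Let $K_r$ be the set of points at distance at most $r$ from $\opt$. The $\rho$-neighborhood of
an edge $e$ has volume $\kappa_{d-1}\rho^{d-1}|e|+\kappa_d\rho^d$, and it shares a ball of
radius $\rho$ with that of the preceding edge. Adding the edges one at a time, we see that
$K_\rho$ has volume at most $W=\kappa_{d-1}\rho^{d-1}L^*+\kappa_d\rho^d$.

For a grid $\Lambda$, let $P_\Lambda$ be the set of its points whose cells meet $K_1$. Then
$P_\Lambda$ contains the rounded centers, and $P_\Lambda\subset K_2$. Join two points of
$P_\Lambda$ if they are at distance $a$. The cells containing any given point of $K_1$ induce a
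connected subgraph (a subcube). Since $K_1$ is connected and is covered by these finitely many
closed cells, the whole graph is connected. Doubling a spanning tree gives a tour of
$P_\Lambda$ of length at most $2a|P_\Lambda|$.

The axis-parallel cubes of side $a/m$ centered at the points of $\bigcup_\Lambda P_\Lambda$
have disjoint interiors and lie in $K_\rho$. Hence $(a/m)^d\sum_\Lambda|P_\Lambda|\leq W$, and
some grid has $|P_\Lambda|\leq W/a^d$. For this grid, Step~1 finds a tour of length at most
$2\alpha W/a^{d-1}$.
\end{proof}

For $d=2$ the coefficient of $L^*$ is $2\sqrt2\,\rho\,\alpha$. This is below $6.6\,\alpha$ for
$m=3$, and below $5.68\,\alpha$ for $m=125$. For $d=3$ and $m=1$ it is
$\frac{27}{2}\pi\alpha<42.42\,\alpha$. For general $d$, take $m=1$. The standard estimate
$\kappa_j\leq(2\pi e/j)^{j/2}$ bounds the length of the output by
\begin{equation} \label{eq:general}
O(\lambda^d)\,\alpha\,(L^*+1),\qquad\text{where }\lambda=\tfrac32\sqrt{2\pi e}<6.2 .
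\end{equation}

\paragraph{Removing the additive term.}
Compute the smallest ball enclosing the centers, in $O(n)$ time for fixed $d$~\cite{CM96}. Take
its center as the origin, and write its radius as $1+r$. If $r\leq0$, the origin is a tour.
Any point of $\opt$ is within $1+L^*/2$ of all centers, so $L^*\geq2r$. If $r>1/(3d)$,
then~\eqref{eq:general} is therefore $O(d\lambda^d)\,\alpha L^*=O(6.2^d)\,\alpha L^*$.

Finally, let $0<r\leq1/(3d)$ and $h=3r\sqrt d$, so that $h^2\leq3r$. If an input ball misses the
origin, its center $z$ satisfies $\langle z,u\rangle\geq1/\sqrt d$ for one of the $2d$ unit
vectors $u$ along the axes. Then
\[
|z-hu|^2\leq(1+r)^2-2h/\sqrt d+h^2\leq(1+3r)-6r+3r=1 .
\]
So going from the origin to each of the $2d$ points $hu$ and back is a tour, of length
$4dh\leq6d^{3/2}L^*$. This completes the proof of Theorem~\ref{thm:balls}. \qed

\section{Conclusion} \label{sec:conclusion}

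Although one ball around a natural center need not contain a good tour of a set of lines,
polynomially many balls suffice, and a single translation shows it. The following questions
are left open here.

\begin{itemize} \itemsep0pt
\item[(1)] How many candidate points per line are needed to preserve the optimum within a
factor $1+\eps$?
\item[(2)] Can $k$-flats be discretized with a number of points polynomial in both $n$ and $k$,
at the loss of a constant factor?
\item[(3)] The graph algorithm makes no use of the collinearity of the groups. Can it be
exploited to obtain a constant ratio for lines in $\RR^3$, as asked in~\cite{AKLV22,DT16}?
\end{itemize}

\begin{thebibliography}{99} \itemsep0pt \small

\bibitem{AFHS20}
A.~Antoniadis, K.~Fleszar, R.~Hoeksma, and K.~Schewior,
A PTAS for Euclidean TSP with hyperplane neighborhoods,
\emph{ACM Trans. Algorithms} \textbf{16}(3) (2020), article 38.

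\bibitem{AKLV22}
A.~Antoniadis, S.~Kisfaludi-Bak, B.~Laekhanukit, and D.~Vaz,
On the approximability of the traveling salesman problem with line neighborhoods,
\emph{Proc. 18th SWAT}, 2022, article 10; arXiv:2008.12075.

\bibitem{AH94}
E.~M.~Arkin and R.~Hassin,
Approximation algorithms for the geometric covering salesman problem,
\emph{Discrete Appl. Math.} \textbf{55} (1994), 197--218.

\bibitem{Ar98}
S.~Arora,
Polynomial time approximation schemes for Euclidean traveling salesman and other geometric
problems, \emph{J. ACM} \textbf{45} (1998), 753--782.

\bibitem{BN26}
A.~Belgi and Z.~Nutov,
Group Steiner tree and directed submodular orienteering, preprint, 2026, arXiv:2612.31745.

\bibitem{Be18}
I.~O.~Bercea,
Improved bounds for the traveling salesman problem with neighborhoods on uniform disks,
2018, arXiv:1809.07159.

\bibitem{CCGG98}
M.~Charikar, C.~Chekuri, A.~Goel, and S.~Guha,
Rounding via trees: deterministic approximation algorithms for group Steiner trees and
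$k$-median, \emph{Proc. 30th STOC}, 1998, 114--123.

\bibitem{CM96}
B.~Chazelle and J.~Matou\v{s}ek,
On linear-time deterministic algorithms for optimization problems in fixed dimension,
\emph{J. Algorithms} \textbf{21} (1996), 579--597.

\bibitem{CZ26}
Q.~Chen and W.~Zhu,
Almost tight approximation algorithm for group Steiner tree, preprint, 2026, arXiv:2612.22755.

\bibitem{Ch76}
N.~Christofides,
Worst-case analysis of a new heuristic for the travelling salesman problem,
Report 388, GSIA, Carnegie Mellon University, 1976.

\bibitem{Du12}
A.~Dumitrescu,
The traveling salesman problem for lines and rays in the plane, 2012, arXiv:1204.5828.

\bibitem{DM03}
A.~Dumitrescu and J.~S.~B.~Mitchell,
Approximation algorithms for TSP with neighborhoods in the plane,
\emph{J. Algorithms} \textbf{48} (2003), 135--159.

\bibitem{DT16}
A.~Dumitrescu and Cs.~D.~T\'oth,
The traveling salesman problem for lines, balls and planes,
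\emph{ACM Trans. Algorithms} \textbf{12}(3) (2016), article 43; arXiv:1303.6659.

\bibitem{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar,
A tight bound on approximating arbitrary metrics by tree metrics,
\emph{J. Comput. System Sci.} \textbf{69} (2004), 485--497.

\bibitem{GKR00}
N.~Garg, G.~Konjevod, and R.~Ravi,
A polylogarithmic approximation algorithm for the group Steiner tree problem,
\emph{J. Algorithms} \textbf{37} (2000), 66--84.

\bibitem{HM85}
D.~S.~Hochbaum and W.~Maass,
Approximation schemes for covering and packing problems in image processing and VLSI,
\emph{J. ACM} \textbf{32} (1985), 130--136.

\bibitem{MSW96}
J.~Matou\v{s}ek, M.~Sharir, and E.~Welzl,
A subexponential bound for linear programming,
\emph{Algorithmica} \textbf{16} (1996), 498--516.

\bibitem{Me84}
N.~Megiddo,
Linear programming in linear time when the dimension is fixed,
\emph{J. ACM} \textbf{31} (1984), 114--127.

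\bibitem{Mi99}
J.~S.~B.~Mitchell,
Guillotine subdivisions approximate polygonal subdivisions: a simple polynomial-time
approximation scheme for geometric TSP, $k$-MST, and related problems,
\emph{SIAM J. Comput.} \textbf{28} (1999), 1298--1309.

\bibitem{Va98}
K.~R.~Varadarajan,
A divide-and-conquer algorithm for min-cost perfect matching in the plane,
\emph{Proc. 39th FOCS}, 1998, 320--329.

\end{thebibliography}

\end{document}
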